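\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Tr}{Tr}

\title{Degenerate complex Monge-Amp\`ere equations\\ by linear comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Demailly and Pali on existence, uniqueness and regularity for complex Monge-Amp\`ere equations in a semipositive and big class, with a density in $L\log^pL$, $p>n$. Boundedness and continuity both follow from one explicit inequality, obtained from the maximum principle with a linear barrier. Uniqueness in the Bedford-Taylor class follows from the Cauchy-Schwarz inequality for a quadratic form that involves only one non-smooth function. The argument uses no capacities, envelopes or pluripotential comparison principle.
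\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(X,\omega_X)$ is a compact connected K\"ahler manifold of complex dimension $n$, and $\Omega>0$ is a smooth volume form. Our starting point is the solution of the Calabi conjecture \cite{Yau}, together with its companion for negative curvature \cite{Aub,Yau}.

\begin{theorem}[Aubin, Yau]\label{yau}
Let $\theta$ be a K\"ahler form, let $\nu>0$ be a smooth volume form with $\int_X\nu=\int_X\theta^n$, and let $\lambda\geq0$. There is a smooth function $\varphi$ such that $\theta_\varphi:=\theta+\ddb\varphi>0$ and $\theta_\varphi^n=e^{\lambda\varphi}\nu$.
\end{theorem}

Using the theory of Bedford and Taylor \cite{Be-Ta}, Ko{\l}odziej \cite{Kol1} extended this result to densities in Orlicz spaces. Reference forms that are only semipositive were considered by Tsuji \cite{Ts}, by Eyssidieux, Guedj and Zeriahi \cite{EGZ1}, and by P\u aun \cite{Pau}. Demailly and Pali \cite{De-Pal} treated both degeneracies together, and proved uniqueness in a class of currents whose potentials may be unbounded.

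That class is defined as follows. A closed positive $(1,1)$-current $T$ belongs to $\BT$ if its powers can be formed inductively by
\[
T^0=1,\qquad T^{k+1}=\ddb(hT^k),\qquad 0\le k<n,
\]
where $h$ is any local plurisubharmonic (psh) potential of $T$, and each $hT^k$ is required to have locally finite mass. Currents with bounded potentials belong to $\BT$. We write $\BT_\chi$ for the currents of $\BT$ in a cohomology class $\chi$.

We say that a quasi-psh function $u$ has \emph{analytic poles} if $Z_u:=\{u=-\infty\}$ is a proper analytic subset, possibly empty, and $u$ is smooth on $X\smallsetminus Z_u$. An example is $\log|\sigma|^2$, for a holomorphic section $\sigma\not\equiv0$ of a hermitian vector bundle. Finally, for $f\geq0$ we put
\[
E_p(f):=\int_Xf\log^p(e+f)\,\Omega .
\]

\begin{theorem}\label{main}
Let $\chi$ be a $(1,1)$-class containing a smooth closed form $\omega\geq0$ with $V:=\int_X\omega^n>0$. There is a proper analytic set $\Sigma_\chi\subset X$, which depends only on $\chi$ and is empty if $\chi$ is K\"ahler, with the following properties. Let $p>n$, $\lambda\geq0$, and let $f\geq0$ satisfy $\int_Xf\,\Omega=1$ and $E_p(f)<+\infty$.

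\smallskip\noindent{\bf (A)} The equation
\begin{equation}\label{MA}
(\omega+\ddb\varphi)^n=V\,e^{\lambda\varphi}f\,\Omega
\end{equation}
has a solution with $\omega+\ddb\varphi\in\BT_\chi$. It is unique, up to an additive constant when $\lambda=0$. It is bounded on $X$ and continuous on $X\smallsetminus\Sigma_\chi$.

\smallskip\noindent{\bf (B)} If $f=e^{a-b}$, where $a$ and $b$ have analytic poles, then $\varphi$ is smooth outside $\Sigma_\chi\cup Z_a\cup Z_b$.

\smallskip\noindent{\bf (C)} If $\omega\le\omega_X$, then $\Osc\varphi:=\sup_X\varphi-\inf_X\varphi\le C\,E_p(f)^{1/p}$, where $C$ depends only on $X,\omega_X,\Omega$ and $p$.
\end{theorem}

For $\lambda=0$, statements (A) and (B) give the main theorem of Demailly and Pali \cite[Theorem 1.2]{De-Pal}. Their densities with complex analytic singularities are the functions $\prod|\sigma_j|^{2l_j}\prod|\tau_r|^{-2h_r}$ with $l_j,h_r\ge0$, and these are covered by (B).\footnote{For such a product, integrability already implies $E_p(f)<+\infty$. On a log resolution, $f$ and $\Omega$ are locally $\prod|z_i|^{2c_i}$ and $\prod|z_i|^{2d_i}$ up to smooth positive factors. So $f^q$ is integrable exactly when all $qc_i+d_i>-1$, which is an open condition on $q$.} The case $\lambda>0$, which is the one needed for K\"ahler-Einstein metrics of negative curvature, costs only a few more lines.

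The constant in (C) does not involve $V$. We therefore also recover the following conjecture of Tian \cite{Ko-Ti}, settled in \cite{De-Pal}; see also \cite{EGZ2}.

\begin{corollary}\label{tian}
Let $\pi:X\to Y$ be a holomorphic map onto a compact K\"ahler space $(Y,\omega_Y)$, and let $f$ be as above. For $\omega=\pi^*\omega_Y+t\omega_X$ and $\lambda=0$, the oscillation of the solution of \eqref{MA} is bounded independently of $t\in(0,1)$.
\end{corollary}

Two steps of the proof are simpler than in the earlier treatments we know. The first is the $L^\infty$-estimate. Theorem~\ref{est} proves it and the stability estimate at once, with an explicit constant, by elementary arguments from Theorem~\ref{yau}. The second is uniqueness. We compare a weak solution only with smooth functions, so that no convergence theorem for Monge-Amp\`ere products of unbounded potentials is needed. The Laplacian estimate behind (B) is known, and we include its proof. Appendix~B identifies the borrowed ideas and compares the argument with the recent proofs in \cite{GPT,GL1,GL2,DZZ1}.

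Besides Theorem~\ref{yau}, elementary properties of psh functions and linear elliptic theory, we use the following standard facts.

\begin{itemize}
\item[\bf(F1)] \cite{Ti} There are $\alpha,C>0$ such that $\int_Xe^{-\alpha\psi}\,\Omega\le C$ for every $2\omega_X$-psh function $\psi$ with $\sup_X\psi=0$.
\item[\bf(F2)] \cite{Dem,Bl-Ko} Every quasi-psh function on $X$ is the limit of a decreasing sequence of smooth functions $w_m$ with $\ddb w_m\geq-C\omega_X$, where $C$ is independent of $m$.
\item[\bf(F3)] \cite[Theorem 0.5]{De-Pau} For $\omega$ as in Theorem~\ref{main}, there are $\kappa>0$ and a function $\rho\le0$ with analytic poles such that $\omega+\ddb\rho\geq\kappa\,\omega_X$.
\item[\bf(F4)] \cite{Be-Ta} If bounded psh functions $h_j$ converge locally uniformly to $h$, then $(\ddb h_j)^n\to(\ddb h)^n$ weakly.
\item[\bf(F5)] (Evans-Krylov theory, in the complex form of \cite{Wan}.) For a smooth strictly psh function $h$ on a ball, bounds on $|h|$, on $\Delta h$ and on a H\"older norm of $\log\det(h_{k\bar l})$ give a $C^{2,\eta}$-bound on smaller balls, for some $\eta>0$.
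\end{itemize}

After rescaling $\omega_X$, we assume from now on that $\omega\le\omega_X$.

\section{$L^\infty$-estimates}

\begin{theorem}\label{est}
Let $\theta$ be a K\"ahler form, let $\varphi$ be smooth with $\theta_\varphi>0$, and put $\mu:=\theta_\varphi^n/\int_X\theta^n$. Let $p>n$ and $\gamma:=\frac1n-\frac1p$. Suppose that $\|\psi\|_{L^p(\mu)}\le A$ for every smooth $\psi$ with $\theta_\psi>0$ and $\sup_X\psi=0$. If $v$ is a bounded $\theta$-psh function and $v<\varphi$ at some point, then
\begin{equation}\label{stab}
\sup_X(v-\varphi)\le\Big(1+\frac1\gamma\Big)\,(A+\Osc v)\;\mu(\{v\geq\varphi\})^{\gamma}.
\end{equation}
In particular, $\Osc\varphi\le(1+1/\gamma)\,A$.
\end{theorem}

\begin{proof}
For $s\geq0$ put
\[
K_s:=\{v-\varphi\geq s\},\qquad m(s):=\mu(K_s),\qquad G(s):=\int_{K_s}(v-\varphi-s)\,d\mu .
\]
The set $K_s$ is compact and is not all of $X$, so $m(s)<1$. Fix $s$, and fix $t$ with $m(s)^{1/n}<t<1$. Since $t^{-n}\mu(K_s)<1$, there is a smooth function $g>0$ with $\int_Xg\,d\mu=1$ and $g>t^{-n}$ on $K_s$. By Theorem~\ref{yau} we can solve
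\[
\theta_\psi^n=g\,\theta_\varphi^n,\qquad \sup_X\psi=0 .
\]

The upper semicontinuous function $(1-t)v+t\psi-\varphi$ attains its maximum at a point $x$. There $(1-t)v$ is touched from above by $\varphi-t\psi$ plus a constant. The submean value inequality on complex lines gives $(1-t)\theta+\ddb(\varphi-t\psi)\geq0$ at $x$, that is, $\theta_\varphi\geq t\,\theta_\psi$ at $x$. Hence $t^ng(x)\le1$, so $x\notin K_s$. The maximum is therefore at most $s-t\,v(x)\le s-t\inf_Xv$, and we obtain
\begin{equation}\label{barrier}
v-\varphi-s\le t\,(\Osc v-\psi)\qquad\text{on }X .
\end{equation}
Put $B:=A+\Osc v$. Integrating \eqref{barrier} over $K_s$ and applying H\"older's inequality gives $G(s)\le t\,B\,m(s)^{1-1/p}$. Letting $t\downarrow m(s)^{1/n}$, we find
\begin{equation}\label{ode}
G(s)\le B\,m(s)^{1+\gamma}.
\end{equation}

Now $G(s)=\int_s^{\infty}m(r)\,dr$, so $G$ is Lipschitz and $G'=-m$ almost everywhere. Let $s_0\geq0$ be the first zero of $G$. By \eqref{ode}, almost everywhere on $(0,s_0)$,
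\[
1\le B^{\frac1{1+\gamma}}\,m\,G^{-\frac1{1+\gamma}}
=-\Big(1+\frac1\gamma\Big)B^{\frac1{1+\gamma}}\,\big(G^{\frac\gamma{1+\gamma}}\big)' .
\]
Integrating, and using \eqref{ode} at $s=0$, we get $s_0\le(1+1/\gamma)\,B\,m(0)^\gamma$. Since $G(s_0)=0$, we have $v\le\varphi+s_0$ almost everywhere, and hence everywhere by the submean value inequality. This proves \eqref{stab}. For the last assertion, take for $v$ a constant increasing to $\sup_X\varphi$.
\end{proof}

The constant $A$ is controlled by the following well-known consequence of (F1).

\begin{lemma}\label{int}
There is $C_0=C_0(X,\omega_X,\Omega,p)$ such that $\int_X|\psi|^pf\,\Omega\le C_0\,E_p(f)$ for every $f\geq0$ with $\int_Xf\,\Omega=1$ and every $2\omega_X$-psh function $\psi$ with $\sup_X\psi=0$.
\end{lemma}

\begin{proof}
Where $f\geq e^{\alpha|\psi|/2}$, we have $|\psi|^pf\le(2/\alpha)^pf\log^p(e+f)$. Elsewhere, $|\psi|^pf\le|\psi|^pe^{\alpha|\psi|/2}\le Ce^{\alpha|\psi|}$. Integrate, and use (F1) and $E_p(f)\geq1$.
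\end{proof}

Let $f$ be as in Theorem~\ref{main}. We call a sequence of smooth functions $f_j>0$ \emph{admissible} if
\[
\int_Xf_j\,\Omega=1,\qquad f_j\to f\ \text{ in }L^1,\qquad E_p(f_j)\le2E_p(f).
\]
Such sequences exist: approximate each $\min(f,j)$ boundedly and almost everywhere by smooth positive functions, apply dominated convergence, and normalize.

Given an admissible sequence, put $\omega_j:=\omega+\omega_X/j$ and $V_j:=\int_X\omega_j^n$. Theorem~\ref{yau} provides smooth functions $\varphi_j$ with
\begin{equation}\label{MAj}
\theta_j:=\omega_j+\ddb\varphi_j>0,\qquad \theta_j^n=V_j\,e^{\lambda\varphi_j}f_j\,\Omega .
\end{equation}
When $\lambda=0$, we normalize them by $\sup_X\varphi_j=0$.

\begin{corollary}\label{bound}
For all $j$ we have $|\varphi_j|\le M:=(1+1/\gamma)\,\big(2C_0E_p(f)\big)^{1/p}$.
\end{corollary}

\begin{proof}
For $\lambda=0$ this follows from Theorem~\ref{est} and Lemma~\ref{int}, since $\omega_j\le2\omega_X$. Let $\lambda>0$, and let $\psi_j$ be the solution for $\lambda=0$, so that $-M\le\psi_j\le0$. Comparing the two equations, we see that $\varphi_j\le0$ at a maximum point of $\varphi_j-\psi_j$, and $\varphi_j\geq0$ at a minimum point. Thus $0\le\varphi_j-\psi_j\le M$.
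\end{proof}

\section{A quadratic form for Bedford-Taylor currents}

Let $T=\omega+\ddb u\in\BT_\chi$. The powers $T^k$ are closed and positive, as one sees by approximating a local potential by a decreasing sequence of smooth psh functions. The definition gives
\[
\ddb(uT^k)=T^{k+1}-\omega\wedge T^k,\qquad k<n .
\]
In particular, $T^k$ is cohomologous to $\omega^k$.

In this section we assume that $u\in L^1(T^n)$. Then $u$ is integrable against the coefficients of every power of $T$. By a \emph{polynomial} we mean an expression $\sum T^k\wedge\beta_k$, where the $\beta_k$ are smooth closed real forms of type $(q,q)$, with $q$ depending on $k$. Polynomials are multiplied formally, and each of them defines a closed current of order zero.

Let $W:=\R u+C^\infty(X,\R)$. For $w\in W$, the current $\ddb w$ is a polynomial, since $\ddb u=T-\omega$. If $S$ is a polynomial of bidegree $(n-1,n-1)$, the identity above gives $\ddb(wS)=\ddb w\wedge S$. In other words,
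\begin{equation}\label{ibp}
\int_Xh\,\ddb w\wedge S=\int_Xw\,\ddb h\wedge S\qquad\text{for all }h\in C^\infty(X,\R).
\end{equation}
We define a bilinear form on $W$, depending linearly on $S$, by
\[
\langle w,w'\rangle_S:=-\int_Xw\,\ddb w'\wedge S .
\]
It is symmetric by \eqref{ibp}, because $W$ is spanned by the smooth functions and the single function $u$.

\begin{lemma}\label{pos}
Suppose that the current $S$ is positive. Let $w\in u+C^\infty(X,\R)$, and let $w_m\downarrow w$ be as in {\rm(F2)}. Then
\[
\limsup_{m\to\infty}\int_Xi\,\partial w_m\wedge\bar\partial w_m\wedge S\le\langle w,w\rangle_S .
\]
Consequently $\langle\cdot,\cdot\rangle_S$ is positive semidefinite on $W$.
\end{lemma}

\begin{proof}
By Stokes' formula, the integral on the left equals $\langle w_m,w_m\rangle_S$. Since $w_m-w\geq0$ and $\ddb w_m\wedge S\geq-C\omega_X\wedge S$, we have
\[
\langle w_m,w_m\rangle_S\le\langle w,w_m\rangle_S+C\int_X(w_m-w)\,\omega_X\wedge S .
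\]
By dominated convergence, the last integral tends to $0$, and
$\langle w,w_m\rangle_S=\langle w_m,w\rangle_S$ tends to $\langle w,w\rangle_S$. For the final assertion, note that every element of $W$ is either smooth or a multiple of such a $w$.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

We first define the exceptional set:
\[
\Sigma_\chi:=\bigcap_\rho Z_\rho ,
\]
where $\rho$ runs over all functions as in (F3). This is a proper analytic set. It depends only on $\chi$, since another choice of $\omega$ shifts each $\rho$ by a smooth function. It is empty if $\chi$ is K\"ahler.\footnote{It is contained in the set defined in \cite[Section 5]{De-Pal}. Each triple $(\mu,D,\delta)$ used there gives, by direct image, a function $\rho$ with $Z_\rho=\mu(|D|)$.}

We shall also truncate functions with analytic poles. Fix a smooth convex function $\tau$ with $\tau(t)=0$ for $t\le-1$ and $\tau(t)=t$ for $t\geq1$. If $a$ has analytic poles, put
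\[
a^{(k)}:=\tau(a+k)-k .
\]
These functions are smooth on $X$, decrease to $a$ as $k\to\infty$, and equal $a$ on $\{a\geq1-k\}$. If $a$ is $\beta$-psh for a smooth form $\beta\geq0$, then so is $a^{(k)}$, because $0\le\tau'\le1$ and $\tau''\geq0$.

\begin{theorem}\label{uniq}
Let $T=\omega+\ddb u\in\BT_\chi$ satisfy $T^n=Ve^{\lambda u}f\,\Omega$. Let $\varphi_j$ be the solutions of \eqref{MAj}, and let $\rho$ be as in {\rm(F3)}. Then $\partial(u-\varphi_j)\to0$ weakly on $X\smallsetminus Z_\rho$.
\end{theorem}

\begin{proof}
Since $u$ is bounded above, Lemma~\ref{int} gives $u\in L^1(T^n)$, so Section~3 applies. Put $T_j:=T+\omega_X/j$ and $w:=u-\varphi_j$, so that $\ddb w=T_j-\theta_j$.

\medskip\noindent{\bf (A) The energy tends to zero.} Factoring $\theta_j^n-T_j^n$, we have
\begin{equation}\label{I}
I_j:=\int_Xw\,(\theta_j^n-T_j^n)=\sum_{k=0}^{n-1}\langle w,w\rangle_{T_j^k\wedge\theta_j^{n-1-k}} ,
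\end{equation}
and every term on the right is nonnegative by Lemma~\ref{pos}. Since $|w|\le|u|+M$, replacing $T_j^n$ by $T^n$ changes the integral by $O(1/j)$. Moreover $w\,(e^{\lambda\varphi_j}-e^{\lambda u})\le0$. Hence
\begin{align*}
I_j&\le\int_Xw\,e^{\lambda\varphi_j}(V_jf_j-Vf)\,\Omega+O(1/j)\\
&\le e^{\lambda M}\Big(\int_X|w|^p\,(V_jf_j+Vf)\,\Omega\Big)^{1/p}\,\|V_jf_j-Vf\|_{L^1}^{1-1/p}+O(1/j).
\end{align*}
The last integral is bounded by Lemma~\ref{int}, so $I_j\to0$.

\medskip\noindent{\bf (B) Passing to a fixed form.} Let $\xi$ be a smooth $(n-1,n)$-form with compact support in $X\smallsetminus Z_\rho$. Fix $k$ so large that $\rho^{(k)}=\rho$ near this support, and put
\[
\beta:=\omega_j+\ddb\rho^{(k)},\qquad h:=\varphi_j-\rho^{(k)} .
\]
Then $\beta$ is smooth and positive on $X$, and $\beta\geq\kappa\,\omega_X$ on the support of $\xi$. Also $\theta_j-\beta=\ddb h$, and $h$ is bounded independently of $j$. For $0\le q\le n-1$, put
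\[
S_q:=(T_j+\theta_j)^{n-1-q}\wedge\beta^q,\qquad d_q:=\langle w,w\rangle_{S_q} .
\]
By \eqref{I} we have $d_0\le2^{n-1}I_j$. The total masses are cohomological, so
\[
\langle h,h\rangle_{S_q}=\int_Xh\,(\beta-\theta_j)\wedge S_q\le2^nV_j\sup_X|h|\le C_1,
\]
with $C_1$ independent of $j$.

For $q\le n-2$, let $R:=(T_j+\theta_j)^{n-2-q}\wedge\beta^q$. Then $S_q=T_j\wedge R+\theta_j\wedge R$ and $S_{q+1}=\theta_j\wedge R-\ddb h\wedge R$. Applying \eqref{ibp} with $S=\ddb w\wedge R$, we get
\begin{align*}
d_{q+1}-\langle w,w\rangle_{\theta_j\wedge R}
&=\int_Xw\,\ddb h\wedge\ddb w\wedge R\\
&=\int_Xh\,\ddb w\wedge(T_j-\theta_j)\wedge R
=\langle h,w\rangle_{\theta_j\wedge R}-\langle h,w\rangle_{T_j\wedge R} .
\end{align*}
The two forms $\langle\cdot,\cdot\rangle_{\theta_j\wedge R}$ and $\langle\cdot,\cdot\rangle_{T_j\wedge R}$ are positive semidefinite, and their sum is $\langle\cdot,\cdot\rangle_{S_q}$. The Cauchy-Schwarz inequality therefore gives
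\[
d_{q+1}\le d_q+2\sqrt{C_1d_q} .
\]
It follows that $d_{n-1}=\langle w,w\rangle_{\beta^{n-1}}\to0$ as $j\to\infty$.

\medskip\noindent{\bf (C) Conclusion.} For fixed $j$, take $w_m\downarrow w$ as in (F2). Since $\beta\geq\kappa\,\omega_X$ on the support of $\xi$, there is a constant $C_\xi$, independent of $j$, such that
\[
\Big|\int_Xw\,\partial\xi\Big|^2=\lim_{m\to\infty}\Big|\int_X\partial w_m\wedge\xi\Big|^2
\le C_\xi\limsup_{m\to\infty}\int_Xi\,\partial w_m\wedge\bar\partial w_m\wedge\beta^{n-1}.
\]
By Lemma~\ref{pos} the right-hand side is at most $C_\xi\,d_{n-1}$, which tends to $0$.
\end{proof}

The uniqueness in Theorem~\ref{main} follows. If $u$ and $u'$ are two solutions, then $\partial(u-u')=0$ on the connected open set $X\smallsetminus Z_\rho$. Hence the real function $u-u'$ equals a constant $c$ almost everywhere. Both functions are quasi-psh, so $u=u'+c$ everywhere. If $\lambda>0$, the equation forces $c=0$.

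\section{Existence and regularity}

We now prove the remaining assertions of Theorem~\ref{main}. Fix an admissible sequence $(f_j)$. By Corollary~\ref{bound}, after passing to a subsequence, the $\varphi_j$ converge in $L^1$ and almost everywhere to an $\omega$-psh function $\varphi$ with $|\varphi|\le M$. Let $\rho$ and $\kappa$ be any pair as in (F3).

\medskip\noindent{\bf (A) Continuity.} Fix $\delta\in(0,1)$. For $j\geq1/(\delta\kappa)$, the function $(1-\delta)\varphi_j+\delta\rho$ is $\omega$-psh. Hence so is
\[
v:=\max\{(1-\delta)\varphi_j+\delta\rho,\,-M\}-(M+1)\delta ,
\]
and this function satisfies $\Osc v\le2M$ and $v\le\varphi_j-\delta$.

We apply Theorem~\ref{est} to $v$ and $\varphi_k$, with $\theta=\omega_k$ and $\mu_k=e^{\lambda\varphi_k}f_k\,\Omega$. By Lemma~\ref{int}, the constant $A$ can be taken independent of $k$. By Chebyshev's inequality,
\[
\mu_k(\{v\geq\varphi_k\})\le\frac1\delta\int_X|\varphi_j-\varphi_k|\,d\mu_k
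\le\frac{e^{\lambda M}}\delta\Big(2M\|f_k-f\|_{L^1}+\int_X|\varphi_j-\varphi_k|\,f\,\Omega\Big).
\]
This tends to $0$ as $j,k\to\infty$, by dominated convergence. So for $j,k$ large we have $v<\varphi_k$ somewhere, and \eqref{stab} gives $v\le\varphi_k+\delta$ on $X$. Exchanging the roles of $j$ and $k$, we conclude that
\[
|\varphi_j-\varphi_k|\le\delta\,(2M+2-\rho)\qquad\text{for all large }j,k .
\]
Thus $\varphi_j\to\varphi$ locally uniformly on $X\smallsetminus Z_\rho$. As $\rho$ is arbitrary, $\varphi$ is continuous on $X\smallsetminus\Sigma_\chi$.

\medskip\noindent{\bf (B) The equation.} The current $T:=\omega+\ddb\varphi$ has bounded potentials, so it belongs to $\BT_\chi$ and $\int_XT^n=V$. The right-hand side of \eqref{MAj} converges in $L^1$ to $Ve^{\lambda\varphi}f\,\Omega$, and this measure has mass $\lim V_j=V$. By (F4) it coincides with $T^n$ on $X\smallsetminus Z_\rho$. The total masses agree, so $T^n(Z_\rho)=0$, and \eqref{MA} holds on $X$.

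Together with Section~\ref{sec:uniq} and the bound $|\varphi|\le M$, this proves statements (A) and (C) of Theorem~\ref{main}. Corollary~\ref{tian} is statement (C) for the K\"ahler form $\pi^*\omega_Y+\omega_X$.

\medskip\noindent{\bf (C) The Laplacian estimate.} Suppose now that $f=e^{a-b}$. By uniqueness we may use any admissible sequence. Put $b_j:=b^{(j)}$. For fixed $j$, the functions $\exp(a^{(k)}-b_j)$ decrease boundedly to $\exp(a-b_j)$ as $k\to\infty$. These limits increase to $f$ as $j\to\infty$. So if $a_j:=a^{(k_j)}$ with $k_j\to\infty$ fast enough, then
\[
f_j:=c_j\,e^{a_j-b_j}
\]
is admissible for large $j$, with normalizing constants $c_j\to1$. There is a constant $C_2$ such that all the $a_j$ and $b_j$ are $C_2\omega_X$-psh.

In what follows, all constants are independent of $j$. Write
\[
\theta:=\theta_j,\qquad\theta^n=e^F\omega_X^n,\qquad\Lambda:=\Tr_{\omega_X}\theta,\qquad\Lambda':=\Tr_\theta\omega_X,
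\]
and let $\Delta:=\Tr_{\omega_X}\ddb$ and $\Delta_\theta:=\Tr_\theta\ddb$. The Aubin-Yau inequality (see Appendix~A) states that
\begin{equation}\label{AY}
\Delta_\theta\log\Lambda\geq\frac{\Delta F}\Lambda-C\Lambda' .
\end{equation}
Here $F=\lambda\varphi_j+a_j-b_j+\log(V_jc_j\Omega/\omega_X^n)$. For a form $\beta\geq0$ we have $\Tr_{\omega_X}\beta\le\Lambda\Tr_\theta\beta$. Therefore
\[
\Delta F\geq-C-\Tr_{\omega_X}(C_2\omega_X+\ddb b_j)\geq-C-\Lambda\,(C_2\Lambda'+\Delta_\theta b_j).
\]
Since $1/\Lambda\le\Lambda'$, it follows from \eqref{AY} that $\Delta_\theta(\log\Lambda+b_j)\geq-C_3\Lambda'$. On $X\smallsetminus Z_\rho$ we also have $\Delta_\theta(\rho-\varphi_j)\geq\kappa\Lambda'-n$. Put
\[
N:=(C_3+1)/\kappa,\qquad H:=\log\Lambda+b_j+N(\rho-\varphi_j).
\]
Then $\Delta_\theta H\geq\Lambda'-Nn$ on $X\smallsetminus Z_\rho$.

The function $H$ tends to $-\infty$ along $Z_\rho$, so it attains its maximum at a point outside $Z_\rho$. At that point $\Lambda'\le Nn$, and hence
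\[
\Lambda\le n\,e^F(\Lambda')^{n-1}\le Ce^{-b_j}.
\]
Since $\rho\le0$ and $|\varphi_j|\le M$, this shows that $H\le C$ on $X$. As $b_j\geq b$, we obtain
\begin{equation}\label{lap}
\Tr_{\omega_X}\theta_j\le C\,e^{-b-N\rho}.
\end{equation}

\medskip\noindent{\bf (D) Higher derivatives.} On a ball relatively compact in $X\smallsetminus(Z_\rho\cup Z_a\cup Z_b)$ we have $f_j=c_jf$ for large $j$. By \eqref{lap} and \eqref{MAj}, the metrics $\theta_j$ are uniformly equivalent to $\omega_X$ there. In particular $\Delta\varphi_j$ is bounded, so $\varphi_j$ and $F$ are locally bounded in $C^1$. Now (F5) gives local $C^{2,\eta}$-bounds. Differentiating the equation and applying the Schauder estimates gives local bounds for all derivatives. Hence $\varphi$ is smooth outside $Z_\rho\cup Z_a\cup Z_b$. Letting $\rho$ vary proves statement (B) of Theorem~\ref{main}.\hfill$\Box$

\section{Appendix}

\noindent{\bf Appendix A. The Aubin-Yau inequality.} We recall the classical computation behind \eqref{AY}. At a given point, choose normal coordinates for $\omega_X$ in which $\theta$ is diagonal, with eigenvalues $\lambda_k$. Apply $\Delta$ to the equation $\log(\theta^n/\omega_X^n)=F$, and use the K\"ahler symmetry $\partial_l\partial_{\bar l}\theta_{k\bar k}=\partial_k\partial_{\bar k}\theta_{l\bar l}$. This gives
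\[
\Delta_\theta\Lambda\geq\Delta F+\sum_{k,l,r}\frac{|\partial_l\theta_{k\bar r}|^2}{\lambda_k\lambda_r}-C\Lambda\Lambda',
\]
where $C$ depends only on the curvature of $\omega_X$. By the Cauchy-Schwarz inequality,
\[
|\partial\Lambda|^2_\theta=\sum_k\frac1{\lambda_k}\Big|\sum_l\partial_l\theta_{k\bar l}\Big|^2
\le\Lambda\sum_{k,l}\frac{|\partial_l\theta_{k\bar l}|^2}{\lambda_k\lambda_l}.
\]
Substituting both inequalities in $\Delta_\theta\log\Lambda=\Delta_\theta\Lambda/\Lambda-|\partial\Lambda|_\theta^2/\Lambda^2$ yields \eqref{AY}.

\bigskip\noindent{\bf Appendix B. Earlier proofs and sources of the ideas.}

\smallskip
\emph{The $L^\infty$-estimate.} The proofs in \cite{Kol1,EGZ1,De-Pal} estimate capacities of sublevel sets. The closest work to Theorem~\ref{est} is that of Guo, Phong and Tong \cite{GPT}, who, following Chen and Cheng \cite{Ch-Ch}, compare $\varphi$ with the solution of an auxiliary equation. Their auxiliary density is proportional to $(-\varphi-s)_+$, and their barrier is a power of the auxiliary solution. They pass through a Trudinger inequality and an energy bound, reach an inequality of the form \eqref{ode} with the same exponent $\gamma$, and conclude by De Giorgi iteration. Dang, Zhang and Zhou \cite{DZZ1} use the weights $(-\varphi-s)_+^r$ with $r>0$, combined with envelopes and a reduction from Orlicz to $L^q$ densities. They study stability in \cite{DZZ2}. Our auxiliary equation corresponds to the endpoint $r=0$. There the barrier becomes linear, and \eqref{ode} follows from \eqref{barrier} by a single use of H\"older's inequality, with no intermediate estimates. Integrating \eqref{ode} is the classical continuous substitute for De Giorgi iteration; see \cite[Chapter 2, Section 5]{La-Ur}.

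The hypothesis on $\|\psi\|_{L^p(\mu)}$ is that of Guedj and Lu \cite{GL1}. They derive boundedness and stability from it in two separate arguments, using envelopes of $\varphi$ composed with a weight built from its distribution function. Their later proof \cite{GL2} uses two auxiliary equations to reduce to Yau's Moser iteration, which involves the Sobolev constant of the reference metric. Barriers that are convex combinations, and densities increased on a sublevel set, both occur in \cite{GL2}, and earlier in Ko{\l}odziej's work on stability \cite{Kol2}. What we add is the choice of the weight $t\approx\mu(K_s)^{1/n}$ in such a barrier at every level $s$, which gives the whole of \eqref{stab} directly. The papers just cited also treat situations that we do not consider, such as general big classes, finer Orlicz conditions and other nonlinear equations.

\smallskip
\emph{Uniqueness.} The energy identity \eqref{I} goes back to Calabi, and the induction on $q$ is B{\l}ocki's \cite{Blo}. To carry out this induction in $\BT$, Demailly and Pali prove a monotone convergence theorem for mixed products, prove $L^2$-convergence of gradients with respect to currents, and construct a new reference current by Richberg approximation \cite[Sections 3 and 4]{De-Pal}. Here these steps are replaced by Lemma~\ref{pos} and the truncation $\rho^{(k)}$. This is possible because one of the two functions being compared is smooth. A different method, based on the comparison principle and mixed Monge-Amp\`ere inequalities, is due to Dinew \cite{Din}.

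\smallskip
\emph{Regularity.} The use of $\rho$ as a barrier is Tsuji's idea \cite{Ts}. The way $b_j$ is absorbed in the Laplacian estimate is due to P\u aun \cite{Pau}. We claim no novelty for steps (C) and (D) of Section~5.

\begin{thebibliography}{De-Pau}

\bibitem[Aub]{Aub} T.~Aubin, \emph{\'Equations du type Monge-Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. 102 (1978), 63--95.

\bibitem[Be-Ta]{Be-Ta} E.~Bedford, B.~A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem[Blo]{Blo} Z.~B{\l}ocki, \emph{Uniqueness and stability for the complex Monge-Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. 52 (2003), 1697--1701.

\bibitem[Bl-Ko]{Bl-Ko} Z.~B{\l}ocki, S.~Ko{\l}odziej, \emph{On regularization of plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. 135 (2007), 2089--2093.

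\bibitem[Ch-Ch]{Ch-Ch} X.~X.~Chen, J.~Cheng, \emph{On the constant scalar curvature K\"ahler metrics (I): a priori estimates}, J. Amer. Math. Soc. 34 (2021), 909--936.

\bibitem[DZZ1]{DZZ1} Q.-T.~Dang, L.~Zhang, B.~Zhou, \emph{Uniform estimates for complex Monge-Amp\`ere equations: big cohomology classes}, arXiv:2608.19600.

\bibitem[DZZ2]{DZZ2} Q.-T.~Dang, L.~Zhang, B.~Zhou, \emph{Uniqueness and stability of Monge-Amp\`ere potentials in big cohomology classes}, arXiv:2609.00810.

\bibitem[Dem]{Dem} J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992), 361--409.

\bibitem[De-Pal]{De-Pal} J.-P.~Demailly, N.~Pali, \emph{Degenerate complex Monge-Amp\`ere equations over compact K\"ahler manifolds}, Internat. J. Math. 21 (2010), 357--405. We follow the numbering of the expanded version, arXiv:0710.5109.

\bibitem[De-Pau]{De-Pau} J.-P.~Demailly, M.~P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004), 1247--1274.

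\bibitem[Din]{Din} S.~Dinew, \emph{Uniqueness in $\mathcal E(X,\omega)$}, J. Funct. Anal. 256 (2009), 2113--2122.

\bibitem[EGZ1]{EGZ1} P.~Eyssidieux, V.~Guedj, A.~Zeriahi, \emph{Singular K\"ahler-Einstein metrics}, J. Amer. Math. Soc. 22 (2009), 607--639.

\bibitem[EGZ2]{EGZ2} P.~Eyssidieux, V.~Guedj, A.~Zeriahi, \emph{A priori $L^\infty$-estimates for degenerate complex Monge-Amp\`ere equations}, Int. Math. Res. Not. (2008), arXiv:0712.3743.

\bibitem[GL1]{GL1} V.~Guedj, C.~H.~Lu, \emph{Quasi-plurisubharmonic envelopes 1: uniform estimates on K\"ahler manifolds}, J. Eur. Math. Soc. 27 (2025), 1185--1208.

\bibitem[GL2]{GL2} V.~Guedj, C.~H.~Lu, \emph{Uniform estimates: from Yau to Ko{\l}odziej}, arXiv:2502.02313.

\bibitem[GPT]{GPT} B.~Guo, D.~H.~Phong, F.~Tong, \emph{On $L^\infty$ estimates for complex Monge-Amp\`ere equations}, Ann. of Math. 198 (2023), 393--418.

\bibitem[Kol1]{Kol1} S.~Ko{\l}odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998), 69--117.

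\bibitem[Kol2]{Kol2} S.~Ko{\l}odziej, \emph{The Monge-Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. 52 (2003), 667--686.

\bibitem[Ko-Ti]{Ko-Ti} S.~Ko{\l}odziej, G.~Tian, \emph{A uniform $L^\infty$ estimate for complex Monge-Amp\`ere equations}, Math. Ann. 342 (2008), 773--787.

\bibitem[La-Ur]{La-Ur} O.~A.~Ladyzhenskaya, N.~N.~Ural'tseva, \emph{Linear and quasilinear elliptic equations}, Academic Press, 1968.

\bibitem[Pau]{Pau} M.~P\u aun, \emph{Regularity properties of the degenerate Monge-Amp\`ere equations on compact K\"ahler manifolds}, Chin. Ann. Math. Ser. B 29 (2008), 623--630.

\bibitem[Ti]{Ti} G.~Tian, \emph{On K\"ahler-Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. 89 (1987), 225--246.

\bibitem[Ts]{Ts} H.~Tsuji, \emph{Existence and degeneration of K\"ahler-Einstein metrics on minimal algebraic varieties of general type}, Math. Ann. 281 (1988), 123--133.

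\bibitem[Wan]{Wan} Y.~Wang, \emph{On the $C^{2,\alpha}$ regularity of the complex Monge-Amp\`ere equations}, Math. Res. Lett. 19 (2012), 939--946.

\bibitem[Yau]{Yau} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
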